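\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\add}{add}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
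\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{eg}[lem]{Example}

\title{Ringel duality and monoidal symmetries of\\ parabolic Kra\'skiewicz-Pragacz categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Watanabe proved that, in characteristic zero, the highest weight category of Kra\'skiewicz-Pragacz modules indexed by $S_n$ is its own Ringel dual.
We attach such a category to every parabolic subgroup of $GL_n$ over every field, and show that Ringel duality reverses the order of the blocks.
The duality is monoidal on the whole derived category, which categorifies the cohomology ring of the partial flag variety.
For full flags we determine all automorphisms of this ring that come from monoidal equivalences or dualities.
Up to sign they form a dihedral group of order $2n$ if the characteristic is zero or at least $n$, and a group of order two otherwise.
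We also prove Watanabe's conjecture on tensor powers of the tilting module, and show that the duality extends to no further Young diagrams.

\section{Introduction}
Kra\'skiewicz and Pragacz \cite{KP} realized Schubert polynomials as the characters of certain cyclic modules $\cS_w$ over the upper triangular matrices, the \emph{KP modules}.
Watanabe \cite{W1,W2} brought highest weight categories into their study.
In \cite{W3} he considered, in characteristic zero, the category $\cC_n$ of modules whose weights $a$ satisfy $0\le a_i\le n-i$.
Its standard objects are the $\cS_w$ ($w\in S_n$), and the exterior algebra $T$ of a staircase of matrix entries is a full tilting module.
His main theorem says that $\cC_n$ is Ringel self-dual, with $\cS_w$ going to $\cS_{w_0ww_0}$.
He also showed that the duality respects a truncated tensor product of modules with standard filtrations, and conjectured that the truncation of $T^{\otimes k}$ has dimension $(k+1)^{\binom n2}$.

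An older theorem has the same form, with a rectangle in place of the staircase: skew Howe duality is a Ringel duality between generalized Schur algebras of two general linear groups \cite{Don,AR}.
Symmetric algebras of arbitrary Young diagrams have been studied as bimodules in \cite{FKM,KM}.

Our main result (Theorem \ref{thm:main}) contains both the staircase and the rectangle.
For a composition $\bb=(b_1,\dots,b_r)$ of $n$ and an arbitrary field, we define a highest weight category $\cC_\bb$ of modules over the parabolic subgroup of type $\bb$, with KP modules as standard objects.
We prove that its Ringel dual is $\cC_{(b_r,\dots,b_1)}$.
Watanabe's theorem is the case $\bb=(1^n)$ in characteristic zero, and the rectangle is the case $r=2$.
The accompanying double centralizer property holds over every commutative ring (Corollary \ref{cor:ring}).

The proof also identifies the duality.
The category $D^b(\cC_\bb)$ is the quotient of the derived category of polynomial modules by the tensor ideal generated by the $GL_n$-modules of positive degree.
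Up to a shift, Ringel duality is induced by transposing matrices about the antidiagonal.
It is therefore monoidal on all complexes, with no filtration hypothesis (Theorem \ref{thm:tensor}).
As applications we obtain a short proof, in every characteristic, that truncated tensor products of KP modules have KP filtrations, and a multigraded form of Watanabe's conjecture (Theorem \ref{thm:conj}).

We then answer two questions about how far the duality goes.
The first is whether there are other symmetries of this kind.
If the characteristic is zero or at least $n$, there is a second duality, and $D^b(\cC_\bb)$ and $D^b(\cC_\cc)$ are monoidally equivalent exactly when $\cc$ is a cyclic rotation of $\bb$.
For full flags we determine the symmetries of the Grothendieck ring that lift, in every characteristic (Theorem \ref{thm:sym}).
The second is whether the exterior algebra of every Young diagram is a tilting bimodule.
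It is not: its higher self-extensions vanish on both sides only for the diagrams of Theorem \ref{thm:main} (Theorem \ref{thm:shapes}).
All of our results concern type $A$.

The bimodule structure on $T$ and the ordering of permutations come from \cite{W1,W3}.
The use of Koszul complexes to describe Ringel duality is modelled on the theory of strict polynomial functors \cite{Cha,Tou,Kra}.
Propositions \ref{prop:crit} and \ref{prop:proj} are versions of known results, credited where they are stated.
We have not been able to consult Watanabe's doctoral thesis, which may allow more general coefficients, and we claim no priority for the change of field alone when $\bb=(1^n)$.

Section \ref{sec:pre} fixes notation and lists the results we quote.
Section \ref{sec:ideal} describes the tensor ideal, and Section \ref{sec:dual} proves the duality.
Tensor products and the conjecture are treated in Section \ref{sec:tensor}, the further symmetries in Section \ref{sec:sym}, and general Young diagrams in Section \ref{sec:shapes}.
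The appendix proves the criterion by which we recognize highest weight categories.

\section{Preliminaries}\label{sec:pre}
\subsection{Schubert polynomials}
Write $\bar\imath=n+1-i$, let $w_0\in S_n$ be the permutation $i\mapsto\bar\imath$, and put $\ov w=w_0ww_0$.
Let $\Inv(w)=\{(i,j):i<j,\ w(i)>w(j)\}$, and let $\code(w)_i$ count the pairs in $\Inv(w)$ with first entry $i$.
Then $\code(\ov w)_{\bar\jmath}$ counts those with second entry $j$.
The code is a bijection from $S_n$ to $\Lambda_n=\{a\in\ZZ^n:0\le a_i\le n-i\}$.
We order $S_n$ totally by declaring that $v<w$ if $v^{-1}$ is lexicographically larger than $w^{-1}$.

Let $H_n$ be the quotient of $\ZZ[x_1,\dots,x_n]$ by the ideal generated by the homogeneous symmetric polynomials of positive degree.
The Schubert polynomials $\fS_w$ ($w\in S_n$) and the monomials $x^a$ ($a\in\Lambda_n$) span the same group, which maps isomorphically onto $H_n$.
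Define $\int:H_n\to\ZZ$ by letting $\int f$ be the constant term of $\sum_w\mathrm{sgn}(w)\,w(f)\big/\prod_{i<j}(x_i-x_j)$.
We need the identities \cite[Chapter V]{Mac}
\begin{equation}\label{eq:cauchy}
\int\fS_v\fS_{w_0w}=\delta_{vw},\qquad \sum_{w\in S_n}\fS_w(y)\fS_{ww_0}(x)=\prod_{i+j\le n}(y_i+x_j).
\end{equation}
The automorphism $\iota:x_i\mapsto-x_{\bar\imath}$ of $H_n$ sends $\fS_w$ to $\fS_{\ov w}$ \cite[Proposition 2.1]{W3}.

\subsection{Parabolic subgroups and KP modules}
Let $K$ be a field of characteristic $p\ge0$.
Modules over algebraic groups are rational, and finite dimensional unless the construction says otherwise.
Let $G=GL_n$ act on $V=K^n$ with basis $u_1,\dots,u_n$, and let $K^i$ be the span of $u_1,\dots,u_i$.
Let $B=B_n$ be the upper triangular subgroup and $K_\gamma$ its one-dimensional module of weight $\gamma\in\ZZ^n$.
The weight of $u_i$ is $\eps_i$.
Symmetric and divided powers are written $S^j$ and $\Gamma^j$.

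Fix a composition $\bb=(b_1,\dots,b_r)$ of $n$ with positive parts.
It cuts $\{1,\dots,n\}$ into blocks ending at $n_k=b_1+\dots+b_k$.
Let $\hat\imath$ be the last element of the block of $i$.
Let $P\supset B$ be the stabilizer of the spaces $V_k=K^{n_k}$, and $\fp$ the algebra of matrices preserving them.
A bar marks the objects attached to $\ov\bb=(b_r,\dots,b_1)$.

A $P$-module is \emph{polynomial} if its weights lie in $\ZZ_{\ge0}^n$.
These modules form a category $\Pol(P)$, graded by the degree $\sum a_i$ of the weights.
Put
\[
\Lambda=\Lambda_\bb=\{a\in\ZZ^n:0\le a_i\le n-\hat\imath\},
\]
and let $\cC=\cC_\bb$ be the category of $P$-modules with all weights in $\Lambda$.
We write $M^\Lambda$ for the largest quotient of $M$ in $\cC$.

Let $W\subset S_n$ consist of the permutations increasing on each block.
Their codes are the elements of $\Lambda$ that are weakly increasing on each block.
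Since $\Lambda$ is convex and stable under permutations within blocks, the simple objects of $\cC$ are the simple modules $L(w)$ of the Levi factor with lowest weight $\code(w)$, $w\in W$.

Let $P\times\ov P$ act on $V\otimes V$, one group on each factor, and define
\[
E=\mathrm{span}\{u_i\otimes u_{\bar\jmath}:\hat\imath<j\},\qquad T=\ext^\bullet E .
\]
These are $P\times\ov P$-modules, and exchanging the tensor factors identifies $T$ with $\ov T$.
We have $T\in\cC$ and $T\in\ov\cC$ for the two actions.
Write $T_a$ for a weight space of the first action and $T^a$ for one of the second.
For $w\in W$ put
\[
T^w=T^{\code(\ov w)},\qquad u_w=\bigwedge_{(i,j)\in\Inv(w)}u_i\otimes u_{\bar\jmath}\ \in T^w .
\]
The vector $u_w$ has weight $\code(w)$, and exchanging the factors takes it to $\pm u_{\ov w}$.
The \emph{KP module} $\cS_w$ is the $B$-submodule generated by $u_w$.
For $p=0$ its character is $\fS_w$ \cite{KP}; see \cite{And} for a recent proof.
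If $i,i+1$ lie in one block and $(i,j)\in\Inv(w)$, then $(i+1,j)\in\Inv(w)$.
So $u_w$ is a lowest weight vector for the Levi factor, and $\cS_w$ is a $P$-module.

The map $\theta(g)=w_0g^{t}w_0$ is an anti-isomorphism $\ov P\to P$.
For a $P$-module $M$, let $M^\circ$ be the dual space with $\ov P$ acting by $(h\xi)(m)=\xi(\theta(h)m)$.
This is an exact monoidal duality between $\Pol(P)$ and $\Pol(\ov P)$.
It reverses weights, takes $G$-modules to $G$-modules, and takes $\Gamma^jV$ to $S^jV$.

\subsection{Cohomology}
We quote four facts from \cite{Jan}, translated to the upper triangular convention.
Let $\rho=(n-1,\dots,1,0)$, and let $\Delta_G(\lambda)$ and $\nabla_G(\lambda)$ be the Weyl and induced modules of highest weight $\lambda$.
\begin{itemize}
\item[(C1)] For a $P$-module $M$ and a $B$-module $N$,
$\RHom_B(M,N)=\RHom_P(M,\RInd_B^PN)$.
If $N$ is also a $P$-module, then $\Ext_P^*(M,N)=\Ext_B^*(M,N)$ (I.4.5, II.4.7).
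\item[(C2)] If $H^s(B,K_\gamma)\ne0$, then $\gamma$ is a sum of roots $\eps_i-\eps_j$ with $i<j$, and has height at least $s$ (II.4.10).
\item[(C3)] Let $P_i$ be the minimal parabolic subgroup for $\eps_i-\eps_{i+1}$, and let $t=\gamma_{i+1}-\gamma_i+1$.
Then $\RInd_B^{P_i}K_\gamma$ is zero if $t=0$, an induced module of dimension $t$ if $t>0$, and a Weyl module of dimension $-t$ placed in degree $1$ if $t<0$ (II.5.2).
\item[(C4)] We have $\Ext_G^*(\Delta_G(\lambda),\nabla_G(\mu))=0$ for $\lambda\ne\mu$ (II.4.13).
If $\lambda+\rho$ is the decreasing rearrangement of $(\gamma_i+i-1)_i$, then all composition factors of $R^s\Ind_B^GK_\gamma$ have highest weight at most $\lambda$ in the dominance order (II.5.5, II.6.13).
If $p>0$ and $\Ext^*_G(\nabla_G(\lambda),\nabla_G(\mu))\neq0$, then $\lambda+\rho$ and $\mu+\rho$ agree modulo $p$ up to permutation (II.6.17).
\end{itemize}
We also use the Koszul complexes. For a subspace $U'\subset U$ with quotient $Q$, the following are exact and equivariant:
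\begin{gather}
0\to\ext^dU'\to\ext^{d-1}U'\otimes U\to\dots\to S^dU\to S^dQ\to0,\label{eq:kos1}\\
0\to\Gamma^dU'\to\Gamma^dU\to\Gamma^{d-1}U\otimes Q\to\dots\to\ext^dQ\to0.\label{eq:kos2}
\end{gather}

\subsection{Highest weight categories}
For highest weight categories and Ringel duality see \cite{CPS,Rin}; our conventions are those of \cite{W3}.
Thus if $X$ is a full tilting object, the Ringel dual is the category of left $\End(X)$-modules, and its standard objects are the $\Hom(\Delta(i),X)$.
This functor preserves Ext groups between modules with standard filtrations, with the arguments exchanged.
Criteria of the following type are given in \cite{ACKT,Tsu}.
The form we need is proved in the appendix.

\begin{prop}\label{prop:crit}
Let $A$ be a finite dimensional algebra with simple modules $L_1,\dots,L_m$, each with endomorphism ring $K$.
Let $X=X_1\oplus\dots\oplus X_m$ be a module with $\Ext^{>0}_A(X,X)=0$, $[X_i:L_i]=1$, and $[X_i:L_j]=0$ for $j>i$.
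\begin{enumerate}
\item The $A$-modules form a highest weight category for the order $1<\dots<m$, and $X$ is a full tilting object.
\item The standard module $\Delta(i)$ is the image of a nonzero map from the projective cover of $L_i$ to $X_i$, and $X_i/\Delta(i)$ has a standard filtration.
\item An object $Z\in D^b(A)$ is a module with a standard filtration if and only if $H^s(Z)=0$ and $\Hom(Z,X[s])=0$ for all $s>0$.
\end{enumerate}
\end{prop}

\section{Polynomial modules and a tensor ideal}\label{sec:ideal}
For $a\in\ZZ_{\ge0}^n$ let $\Gamma^a=\bigotimes_i\Gamma^{a_i}K^{\hat\imath}$.
For $P=B$, the equality of polynomial and rational Ext groups that follows from the next proposition is due to Woodcock; see \cite[Theorem 5.2]{DSY}.

\begin{prop}\label{prop:proj}
Let $M\in\Pol(P)$. Evaluation at $\bigotimes_iu_i^{(a_i)}$ is an isomorphism $\Hom_P(\Gamma^a,M)\to M_a$, and $\Ext_P^{>0}(\Gamma^a,M)=0$.
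\end{prop}
\begin{proof}
Suppose first that $P=B$.
By induction on length we may take $M=K_{a'}$ with $a'\in\ZZ^n_{\ge0}$.
Write $\Gamma^a=X\otimes\Gamma^{a_n}V$, where $X$ is inflated from $B_{n-1}$.
Put $B'=B_{n-1}\times GL_1\subset B$.
The quotient $B/B'$ is the affine space of vectors with last coordinate $1$.
So $I=\Ind_{B'}^BK_{-a_n\eps_n}$ is the degree $a_n$ part of $K[z_1,\dots,z_{n-1},z_n^{\pm1}]$, where $z_i$ has weight $-\eps_i$.
It contains $(\Gamma^{a_n}V)^*$, and all weights of the quotient have positive last coordinate.
This remains so after tensoring with $X^*\otimes K_{a'}$, so by (C2) the quotient contributes no cohomology. Hence
\[
\Ext_B^*(\Gamma^a,K_{a'})=H^*(B,I\otimes X^*\otimes K_{a'})=H^*(B',X^*\otimes K_{a'-a_n\eps_n}).
\]
By induction on $n$, this is $K$ in degree $0$ if $a=a'$, and zero otherwise.
For $a=a'$ it is spanned by the product of the maps $\Gamma^{a_i}K^i\to\Gamma^{a_i}(K^i/K^{i-1})$, which does not kill the given vector.

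For general $P$, pass from $\bigotimes_i\Gamma^{a_i}K^i$ to $\Gamma^a$ as follows.
Take $i=n,n-1,\dots,1$ in turn, and enlarge the $i$-th factor from $\Gamma^{a_i}K^l$ to $\Gamma^{a_i}K^{l+1}$ for $l=i,\dots,\hat\imath-1$.
At such a step $P_l\subset P$, and no other factor involves $K^l$.
By \eqref{eq:kos2} the cokernel of the step is $Z\otimes K_{\eps_{l+1}}$ with $Z$ a $P_l$-module.
Now $\Ext^*_B(Z\otimes M^*,K_{-\eps_{l+1}})=0$ by (C1) and (C3).
So no step changes $\Ext_B^*(-,M)$, and (C1) finishes the proof.
\end{proof}

We record the consequences.
The $\Gamma^a$ are projective generators of $\Pol(P)$, and Ext groups in $\Pol(P)$ are those of $P$.
By (C1) and (C2), each degree has finite global dimension.
The matrix coefficients of the $\Gamma^a$, hence of all polynomial modules, lie in $K[\fp]$.
So the degree $d$ part of $\Pol(P)$ is the module category of the Schur algebra $(K[\fp]_d)^*$.
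Let $A=A_\bb$ be the product over $d$ of the quotients of these algebras by the ideals generated by the weight idempotents $1_a$, $a\notin\Lambda$.
Then $A$ is finite dimensional, and $\cC$ is its module category.

The Euler form $\chi(M,N)=\sum(-1)^s\dim\Ext_B^s(M,N)$ of polynomial modules depends only on their characters, and not on $K$.
Indeed, for $P=B$ the characters of the $\Gamma^a$ form a basis of $\ZZ[x]$ dual to the monomials.

Finally, let $P'\subset GL_{n_k}$ have type $(b_1,\dots,b_k)$.
Inflation identifies $\Pol(P')$ with the polynomial $P$-modules whose weights vanish after position $n_k$.
It takes $\Gamma^a$ to $\Gamma^a$, so it is fully faithful on derived categories.

\begin{lem}\label{lem:vanish}
Let $m\geq1$ and $j>c\ge0$, and let $M$ be a polynomial $GL_m$-module of degree $j$.
Let $X,Y$ be polynomial $B_m$-modules such that every weight $a$ of $Y$ satisfies $a_i\le c+m-i$ for all $i$.
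Then $\Ext^*_{B_m}(M\otimes X,Y)=0$ in each of these cases:
\begin{enumerate}
\item $c=0$;
\item $M=\Gamma^jK^m$;
\item $M=S^jK^m$, and $p=0$ or $p\ge m+c$.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof $G=GL_m$ and $B=B_m$.
Every weight $\gamma$ of $X^*\otimes Y$ satisfies $\gamma_i+i-1\le c+m-1$.
By (C4), the composition factors of the cohomology of $\RInd_B^G(X^*\otimes Y)$ have highest weights $\mu$ with $\mu_1\le c$.
These $\mu$ form an order ideal, so the complex lies in the triangulated category generated by the corresponding $\nabla_G(\mu)$.
Similarly $M$ lies in the one generated by the $\Delta_G(\lambda)$ with $\lambda$ a partition of $j$.
By (C1) and (C4), it suffices to prove $\Ext_G^*(M,\nabla_G(\mu))=0$ when $\mu$ is a partition of $j$ with $\mu_1\le c$.

In case 1 there is no such $\mu$.
In case 2 we have $M=\Delta_G(j\eps_1)$ and $\mu\ne j\eps_1$.
This also settles case 3 for $p=0$.
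If $p\ge m+c$, then $M=\nabla_G(j\eps_1)$, and the entries of $\mu+\rho$ lie in $[0,p-1]$.
If the Ext group were nonzero, these entries would include $0,1,\dots,m-2$.
That forces $\mu=j\eps_1$, which is impossible.
\end{proof}

Let $\cN\subset D^b(\Pol(P))$ be the thick subcategory generated by the $\Gamma^a$ with $a\notin\Lambda$.
Let $\cD=\cD_\bb\subset D^b(\Pol(P))$ consist of the complexes with cohomology in $\cC$.

\begin{prop}\label{prop:ideal}
\begin{enumerate}
\item $\cD$ is the right orthogonal of $\cN$, and $\cN$ is the left orthogonal of $\cD$.
\item $\cN$ is the thick subcategory generated by the modules $M\otimes X$, where $M$ is a polynomial $G$-module of positive degree and $X\in\Pol(P)$.
In particular $\cN$ is a tensor ideal and $\cN^\circ=\ov\cN$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\Hom(\Gamma^a,Y[s])=H^s(Y)_a$, which gives $\cN^\perp=\cD$.
Represent an object left orthogonal to $\cD$ by a minimal bounded complex of projectives.
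Only projective covers of simple modules outside $\cC$ occur in it.
Each of these is a summand of some $\Gamma^a$ with $a\notin\Lambda$.
This proves 1.

The modules $M\otimes X$ lie in $\cN$ by part 1 and Lemma \ref{lem:vanish} with $m=n$, $c=0$.
Conversely, suppose $a_i>n-\hat\imath$ and apply \eqref{eq:kos2} to $K^{\hat\imath}\subset V$.
Since $\dim Q=n-\hat\imath$, this coresolves $\Gamma^{a_i}K^{\hat\imath}$ by modules $\Gamma^jV\otimes\ext^{a_i-j}Q$ with $j>0$.
Tensoring with the other factors of $\Gamma^a$ proves 2.
\end{proof}

\section{Ringel dual of $\cC_\bb$}\label{sec:dual}
Applying $\Hom_P(-,T)$ to bounded complexes of projectives defines a contravariant functor
\[
F=\RHom_P(-,T):D^b(\Pol(P))\to\ov\cD .
\]
This section is devoted to our main theorem.

\begin{thm}\label{thm:main}
Let $K$ be any field and $\bb$ any composition of $n$.
\begin{enumerate}
\item $\cC_\bb$ is a highest weight category with poset $(W,\le)$, standard objects $\cS_w$ and full tilting module $T$.
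The functor $D^b(\cC_\bb)\to\cD_\bb$ is an equivalence.
\item The action map $\ov A\to\End_P(T)$ is an isomorphism, and $\Hom_P(\cS_w,T)\cong\cS_{\ov w}$.
Hence the Ringel dual of $\cC_\bb$ is $\cC_{\ov\bb}$, with its KP modules as standard objects.
\item The inclusion of $\cD$ has a left adjoint $\pi$, which induces an equivalence $D^b(\Pol(P))/\cN\simeq\cD$.
For $X$ of degree $d$ there are natural isomorphisms
\[
FX\cong\ov\pi(X^\circ)[-d],\qquad \ov FFX\cong\pi X .
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:ring}
In every characteristic, $\ch\cS_w=\fS_w$ and
$\Ext_B^s(\cS_w,\cS_v)\cong\Ext^s_B(\cS_{\ov v},\cS_{\ov w})$.
If $A$, $\ov A$ and $T$ are formed over a commutative ring $R$, then $\ov A$ is $R$-free and $\ov A\cong\End_A(T)$.
\end{cor}

\begin{eg}
For $\bb=(1,2,1)$ the space $E$ has the shape of the hook $(3,1,1)$, and $\cC_\bb$ is a Ringel self-dual category with $12$ simple objects.
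More generally, $\cC_\bb$ is Ringel self-dual whenever $\bb$ is a palindrome.
\end{eg}

The only combinatorial input is the following triangularity; compare \cite[\S4]{W3}.

\begin{lem}\label{lem:tri}
Let $v,w\in S_n$, and let $J$ be a set of pairs $(i,j)$ with $1\le i<j\le n$.
Suppose that $J$ and $\Inv(v)$ have equally many pairs with any given first entry, and that $J$ and $\Inv(w)$ have equally many with any given second entry.
Then $v\le w$, and $J=\Inv(w)$ if $v=w$.
\end{lem}
\begin{proof}
Let $s=v^{-1}(1)$ and $t=w^{-1}(1)$.
Then $J$ contains every pair $(i,t)$ with $i<t$, and no pair $(s,j)$.
Thus $s\ge t$.
If $s>t$ then $v<w$.
If $s=t$, the three sets agree on all pairs involving $t$. Delete $t$ and use induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Everything proved for $\bb$ holds for $\ov\bb$ too, and we use this freely.

\emph{Step 1: $FX\cong X^\circ[-d]$ modulo $\ov\cN$.}
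Identify $u_i\otimes u_{\bar\jmath}$ with the function $g\mapsto g_{ji}$ on matrices.
Then $E$ is the space of linear functions vanishing on $\fp$, so $K[\fp]_d=S^d((V\otimes V)/E)$.
An element $(h,h')\in P\times\ov P$ acts by $f(g)\mapsto f(\theta(h')gh)$.
For $M\in\Pol(P)$ of degree $d$, taking matrix coefficients gives a natural isomorphism of $\ov P$-modules
\[
M^\circ\cong\Hom_P(M,K[\fp]_d),
\]
whose inverse is evaluation at the identity matrix.

Let $\mathcal K$ be the resolution \eqref{eq:kos1} of $K[\fp]_d$.
Its term in degree $t-d$ is $\ext^{d-t}E\otimes S^t(V\otimes V)$, for $0\le t\le d$.
Projection onto the term $t=0$ is a map of complexes $\mathcal K\to\ext^dE[d]$.
For a bounded complex $X$ of projectives of degree $d$ we obtain natural maps
\[
X^\circ\longleftarrow\Hom_P(X,\mathcal K)\longrightarrow FX[d].
\]
The left one is a quasi-isomorphism.
The right one is surjective, and the terms of its kernel are sums of summands of modules
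\[
\Hom_P\bigl(\Gamma^a,\ext^{d-t}E\otimes S^t(V\otimes V)\bigr)=\bigoplus_{a'+a''=a}(\ext^{d-t}E)_{a'}\otimes S^t(V\otimes V)_{a''}
\]
with $t>0$.
For the second action, $S^t(V\otimes V)_{a''}$ is a polynomial $G$-module of degree $t$.
So the kernel lies in $\ov\cN$ by Proposition \ref{prop:ideal}.

\emph{Step 2: part 3.}
Since $\ov\cD=\ov\cN^\perp$, morphisms into an object of $\ov\cD$ are unchanged on passing to the Verdier quotient by $\ov\cN$.
By Step 1 every object of the quotient is isomorphic to one from $\ov\cD$.
So $\ov\cD$ is equivalent to the quotient, and the quotient functor gives the left adjoint $\ov\pi$.
Step 1 now reads $FX\cong\ov\pi(X^\circ)[-d]$.
Since $\ov\cN^\circ=\cN$, applying this twice gives $\ov FFX\cong\pi X$.

We note that
\begin{equation}\label{eq:right}
H^{>0}(\pi M)=0\quad\text{and}\quad H^0(\pi M)=M^\Lambda\qquad(M\in\Pol(P)).
\end{equation}
Indeed, if $Y=H^s(\pi M)$ is the top nonzero cohomology, there is a nonzero map $\pi M\to Y[-s]$.
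By adjunction there is a nonzero map $M\to Y[-s]$, so $s\le0$.
The second equality then follows from the adjunction as well.

\emph{Step 3: the endomorphism algebra.}
We have $F\Gamma^a=T_a$, and so
\[
\pi\Gamma^a\cong\RHom_{\ov P}(T_a,T).
\]
The left side has no cohomology in positive degrees, and the right side has none in negative degrees.
Both are therefore concentrated in degree $0$, where they equal $(\Gamma^a)^\Lambda=A1_a$.

For $Y\in\cC$ it follows that $\Ext_P^{>0}(A1_a,Y)=\Ext_P^{>0}(\Gamma^a,Y)=0$.
Hence $D^b(\cC)\to\cD$ is fully faithful, and so is an equivalence.
Summing over $a$ and exchanging $\bb$ with $\ov\bb$, we also get
\[
\Ext_P^{>0}(T,T)=0,\qquad \End_P(T)\cong\ov A\quad\text{as $\ov A$-modules}.
\]
As an $\ov A$-module, $\End_P(T)$ embeds in a direct sum of copies of $T$.
So $T$ is faithful, the action map $\ov A\to\End_P(T)$ is injective, and it is bijective by dimension.

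\emph{Step 4: the highest weight structure.}
The weight space $(T^w)_{\code(v)}$ has a basis indexed by sets $J$ as in Lemma \ref{lem:tri}.
It is thus zero for $v>w$, and equal to $Ku_w$ for $v=w$.
As $u_w$ is a lowest weight vector for the Levi factor, $[T^w:L(w)]=1$, while $[T^w:L(v)]=0$ for $v>w$.
So Proposition \ref{prop:crit} applies to the modules $T^w$, $w\in W$.
Permutation matrices in $\ov P$ show that every nonzero $T^a$ is isomorphic to some $T^w$.
Hence $T$ is a full tilting module.

The standard module $\Delta(w)\subset T^w$ has simple head $L(w)$, and its $\code(w)$-weight space is $Ku_w$.
It is therefore generated by $u_w$, and equals $\cS_w$.

\emph{Step 5: the image of $\cS_w$.}
Since $T^w/\cS_w$ has a standard filtration, every homomorphism $\cS_w\to T$ extends to $T^w$, and then to $T$.
By Step 3 it is given by an element of $\ov A$.
So evaluation at $u_w$ identifies $\Hom_P(\cS_w,T)$ with $\ov Au_w$.
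Exchanging the tensor factors identifies this with $\cS_{\ov w}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ring}]
For the first two claims take $\bb=(1^n)$.
The symmetry of Ext groups is Ringel duality.
The character of $\cS_w$ is $x^{\code(w)}$ plus a combination of the $x^{\code(v)}$ with $v<w$, and $\chi(\cS_w,K_{\code(v)})=0$ for $v<w$.
By (C2), $\chi$ is unitriangular on monomials for the dominance order, so these conditions determine the character.
They do not involve $K$, so the character is $\fS_w$, as in characteristic zero.

The definitions of $A$, $\ov A$ and $T$ commute with base change.
Over a field $\dim\ov A=\chi(T,T)$, which is independent of the field.
So the finitely generated group $\ov A_\ZZ$ is free, and likewise $A_\ZZ$.
Consider the complex of finitely generated free groups
\[
0\to\ov A_\ZZ\to\End_\ZZ(T_\ZZ)\to\Hom_\ZZ(A_\ZZ,\End_\ZZ(T_\ZZ)),
\]
where the last map takes commutators.
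It is exact over every field.
Both maps then have constant rank, hence free cokernel, and the complex stays exact over $R$.
\end{proof}

\section{Ringel duality and tensor products}\label{sec:tensor}
Since $\cN$ is a tensor ideal, $X\odot Y=\pi(X\otimes Y)$ is a symmetric monoidal structure on $\cD_\bb$, and $\pi$ is monoidal.
For $\bb=(1^n)$ and $p=0$, part 2 of the next theorem is due to Watanabe \cite{W2,W3}.

\begin{thm}\label{thm:tensor}
\begin{enumerate}
\item $F$ is a monoidal duality between $\cD_\bb$ and $\cD_{\ov\bb}$.
In particular $F(X\odot Y)\cong FX\odot FY$ for all complexes $X,Y\in\cD_\bb$.
\item If $M,N\in\cC_\bb$ have standard filtrations, then $M\odot N=(M\otimes N)^\Lambda$, this module has a standard filtration, and $F((M\otimes N)^\Lambda)\cong(FM\otimes FN)^{\ov\Lambda}$.
\item Characters identify the Grothendieck ring of $\cD_\bb$ with the cohomology ring of the complex flag variety of type $\bb$, and $F$ induces $x_i\mapsto-x_{\bar\imath}$.
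\end{enumerate}
\end{thm}
\begin{proof}
The monoidal duality $X\mapsto X^\circ$ takes $\cN$ onto $\ov\cN$, so it induces a monoidal duality $\Theta:\cD_\bb\to\cD_{\ov\bb}$.
The functor sending $X$ of degree $d$ to $X[-d]=K[-1]^{\otimes d}\otimes X$ is monoidal too, by the symmetry of the tensor product of complexes.
Their composite is $F$, by Theorem \ref{thm:main}. This proves 1.

In part 2, $FM$ and $FN$ are modules.
By \eqref{eq:right}, neither $M\odot N$ nor $F(M\odot N)\cong FM\odot FN$ has cohomology in positive degrees.
So $M\odot N$ is a module with a standard filtration, by Proposition \ref{prop:crit}(3).
The remaining claims follow from \eqref{eq:right}.

The Grothendieck ring of $\Pol(P)$ consists of the polynomials symmetric in each block.
The cohomology ring is its quotient by the symmetric polynomials of positive degree, and is free of rank $|W|$.
By Proposition \ref{prop:ideal}, $\pi$ maps this quotient onto $K_0(\cD)$, which is free of the same rank.
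The formula for $F$ follows from Theorem \ref{thm:main}(3).
\end{proof}

The two conjectures at the end of \cite[\S5]{W3} are special cases of the following formula.

\begin{thm}\label{thm:conj}
Let $\bb=(1^n)$. Over any field,
\[
\sum_{d_1,\dots,d_k\ge0}\dim\bigl(\ext^{d_1}E\otimes\dots\otimes\ext^{d_k}E\bigr)^{\Lambda_n}\,y_1^{d_1}\cdots y_k^{d_k}=(1+y_1+\dots+y_k)^{\binom n2}.
\]
In particular $(T^{\otimes k})^{\Lambda_n}$ has dimension $(k+1)^{\binom n2}$, and its degree $d$ part has dimension $k^d\binom{\binom n2}{d}$.
Moreover $\dim\Hom_B(T^{\otimes k},T)=(k+1)^{\binom n2}$.
\end{thm}
\begin{proof}
For $M\in\cC$, the first identity in \eqref{eq:cauchy} gives $\dim M=\sum_w\fS_w(1,\dots,1)\int\ch(M)\fS_{w_0w}$.
Put all $y_i=1$ in the second identity and apply $\iota$.
Since $\prod_i(1-x_i)=1$ in $H_n$, we obtain
\[
\sum_w\fS_w(1,\dots,1)\fS_{w_0w}=\prod_i(1-x_i)^{i-1}=\prod_i(1-x_i)^{-(n-i)}.
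\]
Therefore
\begin{equation}\label{eq:dim}
\dim M=\int\ch(M)\prod_i(1-x_i)^{-(n-i)}.
\end{equation}
For any power series $f$, the Vandermonde determinant gives
\begin{equation}\label{eq:vdm}
\int\prod_if(x_i)^{n-i}=\prod_{i<j}\frac{f(x_i)-f(x_j)}{x_i-x_j}\bigg|_{x=0}=f'(0)^{\binom n2}.
\end{equation}

By Theorem \ref{thm:tensor}, the truncated product in the statement equals $\ext^{d_1}E\odot\dots\odot\ext^{d_k}E$.
Its character in $H_n$ is thus the product of the characters of the factors.
Since $\sum_d\ch(\ext^dE)y^d=\prod_i(1+yx_i)^{n-i}$, the formula follows from \eqref{eq:dim} and \eqref{eq:vdm} with
$f(x)=(1-x)^{-1}\prod_{l=1}^k(1+y_lx)$.

Finally, $\Hom_B(T^{\otimes k},T)=F(T^{\odot k})$ has character $\iota(\ch T)^k=\prod_i(1-x_i)^{-k(n-i)}$ in $H_n$.
Apply \eqref{eq:dim} and \eqref{eq:vdm} with $f(x)=(1-x)^{-k-1}$.
\end{proof}

\section{Dihedral symmetry}\label{sec:sym}
In this section, equivalences and dualities between the categories $\cD_\bb$ are required to be $K$-linear, triangulated, monoidal and degree preserving.
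Subscripts of the $x_i$ are read modulo $n$.

\begin{thm}\label{thm:sym}
\begin{enumerate}
\item Suppose $p=0$ or $p\ge n$.
There is an equivalence $\cD_{(b_1,\dots,b_r)}\to\cD_{(b_r,b_1,\dots,b_{r-1})}$ inducing $x_i\mapsto x_{i+b_r}$.
For compositions $\bb,\cc$ of $n$, the categories $\cD_\bb$ and $\cD_\cc$ are equivalent if and only if $\cc$ is a cyclic rotation of $\bb$.
\item Let $n\ge3$.
The automorphisms of $H_n$ induced by self-equivalences and self-dualities of $\cD_{(1^n)}$ are exactly the maps $x_i\mapsto\epsilon x_{\tau(i)}$ with $\epsilon=\pm1$ and
\[
\tau\in\begin{cases}\langle w_0,\,(1\,2\,\cdots\,n)\rangle&\text{if $p=0$ or $p\ge n$,}\\ \{1,w_0\}&\text{if $0<p<n$.}\end{cases}
\]
\end{enumerate}
\end{thm}

Thus for $p=0$ Watanabe's duality is, up to the shift by degree, one of the $n$ reflections of a regular $n$-gon.
The obstruction in small characteristic comes from the next lemma.

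\begin{lem}\label{lem:frob}
If $1\le k<p$ and $k<n$, then $\Ext_B^*(K_{p\eps_{k+1}},K_{p\eps_1})\ne0$.
\end{lem}
\begin{proof}
Write $H[z_1,\dots,z_{k+1}]=H^*(B,K_\gamma)$, where $\gamma_i=z_i-i+1$ for $i\le k+1$ and $\gamma_i=0$ otherwise.
Weyl modules for $SL_2$ of dimension at most $p$ are simple.
So by (C1) and (C3), exchanging two adjacent entries that differ by at most $p$ only shifts the grading.
The group in the statement is $H[p,1,\dots,k-1,k-p]$, which is thus a shift of $H[1,\dots,k-1,p,k-p]$.
This in turn is a shift of $H^*(P_k,\Delta)$, where $\Delta$ is a Weyl module of dimension $2p-k$.

Let $\nabla$ be the induced module with the same character.
Since $p<2p-k<2p$, there are exact sequences
\[
0\to L'\to\Delta\to L\to0,\qquad0\to L\to\nabla\to L'\to0,
\]
with $L'$ a simple induced module of dimension $k$.
By (C2), $H^*(P_k,\nabla)=H[1,\dots,k-1,k-p,p]=0$, since the last nonzero coordinate of the weight is $p-k>0$.
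Also $H^*(P_k,L')=H[1,\dots,k-1,0,k]$ is a shift of $H[0,1,\dots,k]=K$, say in degree $s$.
So $H^*(P_k,L)$ is concentrated in degree $s+1$, and $H^s(P_k,L')$ injects into $H^s(P_k,\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
We may assume $r\geq2$.

\emph{Step 1: a second duality.}
Suppose $p=0$ or $p\ge n$.
Put $m=n_{r-1}$ and $c=b_r$, and let $P'\subset GL_m$ have type $(b_1,\dots,b_{r-1})$.
The full monoidal subcategory $D^b(\Pol(P'))$ of $D^b(\Pol(P))$ contains $\cD_\bb$.
Let $\cN'$ be its intersection with $\cN$.
For $X$ in this subcategory, the cone of $X\to\pi X$ lies in $\cN'$.
So $\pi$ induces a monoidal equivalence $D^b(\Pol(P'))/\cN'\simeq\cD_\bb$.

We claim that $\cN'$ is the thick subcategory generated by the $\Gamma^jK^m\otimes X$ with $j>c$ and $X\in\Pol(P')$.
These modules lie in $\cN'$ by Lemma \ref{lem:vanish}(2).
Conversely, the argument with minimal complexes in Proposition \ref{prop:ideal} shows that $\cN'$ is generated by the $\Gamma^a$ with $a\notin\Lambda$ and $a$ zero on the last block.
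If $a_i>n-\hat\imath$, then \eqref{eq:kos2} for $K^{\hat\imath}\subset K^m$ involves only terms $\Gamma^jK^m\otimes\ext^{a_i-j}Q$ with $j\ge a_i-(m-\hat\imath)>c$.
The claim follows.

Now apply the duality $(-)^\circ$ of $GL_m$.
It takes these generators to the modules $S^jK^m\otimes X^\circ$.
By Lemma \ref{lem:vanish}(3) they lie in the ideal $\cN'$ attached to $\bb^\dagger=(b_{r-1},\dots,b_1,b_r)$.
The same holds with $\bb$ and $\bb^\dagger$ exchanged.
We therefore get a duality $\Theta':\cD_\bb\to\cD_{\bb^\dagger}$.
The equivalence $\Theta\Theta'$ has target $\cD_{(b_r,b_1,\dots,b_{r-1})}$.
It induces the substitution $x_i\mapsto x_{m+1-i}\mapsto x_{i+b_r}$ on polynomials in $x_1,\dots,x_m$, and these account for the whole Grothendieck ring.

Together with $\Theta$ and the shift by degree, this realizes all the maps listed in the theorem.

\emph{Step 2: degree one.}
Let $p$ be arbitrary.
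The degree one part of $\cC_\bb$ is the category of $\fp$-modules without the composition factor $V/V_{r-1}$.
It is the category of representations of a linearly oriented quiver of type $A_{r-1}$.
Put $U_k=\pi(V_k/V_{k-1})$ for $1\le k\le r$, with $V_0=0$.
The $U_k$ with $k<r$ are the simple objects, and $U_r=V_{r-1}[1]$.
The class $y_k$ of $U_k$ is the sum of the variables in the $k$-th block.
Reading subscripts modulo $r$, we have
\[
\textstyle\sum_ky_k=0,\qquad\chi(y_k,y_l)=\delta_{k,l}-\delta_{k,l+1}.
\]
The symmetrized form is that of the root lattice $A_{r-1}$, whose isometry group is $\pm S_r$.
An isometry of $\chi$ also commutes with the Coxeter transformation $y_k\mapsto y_{k-1}$, which is an $r$-cycle in this $S_r$.
So it has the form $y_k\mapsto\epsilon y_{k+t}$.
Hence an equivalence $\cD_\bb\to\cD_\cc$ forces $\cc$ to have $r$ parts, and induces a map of this form.
Indecomposable objects in type $A$ are determined up to shift by their classes up to sign.
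So the equivalence sends $U_k$ to a shift of $U_{k+t}$.

The class $\pm y_k$ is the image of an ample class under an embedding of the cohomology ring of the Grassmannian of $b_k$-planes.
Its largest nonzero power is therefore $b_k(n-b_k)$, and so $c_{k+t}\in\{b_k,n-b_k\}$.
If $c_{k+t}\ne b_k$ for some $k$, the same holds for some $l\neq k$, since both compositions sum to $n$.
Then $2n-b_k-b_l=c_{k+t}+c_{l+t}\le n$, which forces $r=2$.
In either case $\cc$ is a rotation of $\bb$. This proves 1.

Now let $\bb=(1^n)$.
The ring $H_n$ is generated in degree one, and every self-duality is $\Theta$ times a self-equivalence.
So only dihedral $\tau$ can occur, which proves 2 for $p=0$ or $p\ge n$.

\emph{Step 3: small characteristic.}
Let $0<p<n$, and suppose that a self-equivalence sends each $U_i$ to a shift of $U_{i+k}$, with $k\not\equiv0$ modulo $n$.
Passing to its inverse if necessary, we may assume $1\le k\le n/2$.
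We have $U_i^{\odot p}=\pi K_{p\eps_i}$. Put
\[
h(i,j)=\sum_s\dim\Hom_\cD(U_i^{\odot p},U_j^{\odot p}[s]).
\]
Then $h(i,j)=h(i+k,j+k)$, and $h(i,j)=h(\bar\jmath,\bar\imath)$ by the duality $\Theta$.

Since $K_{p\eps_1}=\Gamma^{p\eps_1}$, Theorem \ref{thm:main}(3) gives $U_n^{\odot p}=T_{p\eps_1}[p]=\ext^pK^{n-1}[p]$.
The module $K_{p\eps_l}$ has a resolution by sums of $\Gamma^a$ with $a$ supported in $\{1,\dots,l\}$.
For $l<p$, no such $a$ is a weight of $\ext^pK^{n-1}$. Hence
\[
h(1,\bar l)=h(l,n)=0\qquad(1\le l<p).
\]
If $k<p$, this gives $h(k+1,1)=h(1,\bar k)=0$.
But $K_{p\eps_1}\in\cC$, so $h(k+1,1)\ne0$ by adjunction and Lemma \ref{lem:frob}.
If $k\ge p$, it gives $h(k+1,k)=h(1,n)=0$.
But now $p\le n-k$, so $K_{p\eps_k}\in\cC$.
The Frobenius twist of $K^{k+1}/K^{k-1}$ is a nonsplit extension of $K_{p\eps_{k+1}}$ by $K_{p\eps_k}$, so $h(k+1,k)\ne0$.
Both cases are contradictory, and 2 follows.
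\end{proof}

\section{Other Young diagrams}\label{sec:shapes}
Let $\mu$ be a Young diagram with $c_k>0$ columns of height $n_k$, where $0=n_0<n_1<\dots<n_s$, and put $b_k=n_k-n_{k-1}$.
The matrices supported on $\mu$ form a module $E_\mu$ over $P_\mu\times Q_\mu$.
Here $P_\mu$ and $Q_\mu$ are the parabolic subgroups of types $(b_1,\dots,b_s)$ and $(c_s,\dots,c_1)$.
As a $P_\mu$-module, $E_\mu=\bigoplus_kV_k^{\oplus c_k}$.
Put $T_\mu=\ext^\bullet E_\mu$.

\begin{thm}\label{thm:shapes}
Over any field, $\Ext^{>0}_{P_\mu}(T_\mu,T_\mu)=0$ if and only if $c_k\le b_{k+1}$ for all $k<s$.
Hence $T_\mu$ has no higher self-extensions over either $P_\mu$ or $Q_\mu$ if and only if $E_\mu$ is the space $E$ of Theorem \ref{thm:main} for $\bb=(b_1,\dots,b_s,c_s)$.
\end{thm}
\begin{proof}
For this $\bb$ we have $E=\bigoplus_{k\le s}V_k^{\oplus b_{k+1}}$, where $b_{s+1}=c_s$.
If the inequalities hold, $T_\mu$ inflates to a summand of $T$, and Theorem \ref{thm:main} gives the vanishing.

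Suppose instead that $c_k>b$ for some $k<s$, where $b=b_{k+1}$.
Then $X=\ext^{b+1}V_{k+1}$ and $Y=V_k^{\otimes(b+1)}$ are summands of $T_\mu$.
By the remark on inflation in Section \ref{sec:ideal}, we may compute $\Ext^*(X,Y)$ over the Borel subgroup of $G'=GL(V_{k+1})$.
A homomorphism $X\to Y\subset V_{k+1}^{\otimes(b+1)}$ is $G'$-linear by (C1).
Its image is a $G'$-module none of whose weights involves the last coordinate, so it is zero.

On the other hand, $\chi(X,Y)$ may be computed in characteristic zero.
There $Y$ is a sum of Schur modules $S_\nu V_k$ with $|\nu|=b+1$, and $\nu=(b+1)$ occurs once.
By Bott's theorem, derived induction to $G'$ kills those with $\nu_1\le b$, and sends $S^{b+1}V_k$ to $X[-b]$.
So $\chi(X,Y)=(-1)^b$, and some higher Ext group is nonzero.

For the transposed diagram the condition becomes $b_{k+1}\le c_k$, which gives the last assertion.
\end{proof}

\begin{eg}
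For $\mu=(3,1)$ the obstruction is the nonsplit sequence
$0\to K^1\otimes K^1\to K^1\otimes K^2\to\ext^2K^2\to0$.
\end{eg}

\appendix
\section{Appendix: recognizing highest weight categories}
We use three standard facts \cite{CPS,Rin}.
If $e$ is an idempotent with $eAe=K$ and $AeA$ is projective as a left module, then $AeA$ is a heredity ideal, and $A/AeA$-modules have the same Ext groups over $A$ and over $A/AeA$.
A chain of such ideals gives a highest weight structure.
In a highest weight category, the kernel of a surjection between modules with standard filtrations has a standard filtration.

\begin{proof}[Proof of Proposition \ref{prop:crit}]
The functor $K^b(\add X)\to D^b(A)$ is fully faithful, since $\Ext_A^{>0}(X,X)=0$.
Its image contains each $L_i$, by induction on $i$, so it is an equivalence.
We claim the following.
\begin{itemize}
\item[$(*)$] If $\Hom(Z,X[s])=0$ for all $s>0$, then $Z$ is isomorphic to a bounded complex over $\add X$ in nonnegative degrees.
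\end{itemize}
Indeed, let $Z^{-s}$ be the first term of a representing complex, with $s>0$.
The projection $Z\to Z^{-s}[s]$ is null-homotopic.
So the first differential is a split injection and can be cancelled.

In particular $A$ embeds in a sum of copies of $X$.
Let $e$ be a primitive idempotent for $L_m$.
The algebra $eAe$ acts faithfully on the one-dimensional space $eX$, so $eAe=K$.
The module $Ae$ embeds in a sum of copies of $X$, and $\Hom(Ae,X)=eX$ is one-dimensional.
So the nonzero map $Ae\to X_m$ is injective; equivalently, $Ae\otimes_KeX\to X$ is injective.
The same then holds with the submodule $A\subset X^{\oplus l}$ in place of $X$.
Thus $AeA\cong Ae\otimes_KeA$ is a heredity ideal.
The hypotheses pass to $A/AeA$ and $X'=X_1\oplus\dots\oplus X_{m-1}$.
By induction we obtain the highest weight structure and the description of the $\Delta(i)$, with $\Delta(m)=Ae$.

The quotient $Z=X_m/Ae$ is an $A/AeA$-module.
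Since $\Ext^*(Ae,X')=0$, we have $\Ext^{>0}(Z,X')=0$.
By $(*)$, $Z$ has a finite coresolution by modules in $\add X'$.
These have standard filtrations by induction, hence so do $Z$ and $X_m$.
The hypotheses also hold for $A^{\mathrm{op}}$ and the duals of the $X_i$, which gives costandard filtrations.
So $X$ is tilting.
It is full because $X_i$ has highest weight $i$.
This proves 1 and 2.

The conditions in 3 are necessary because $X$ is tilting.
Conversely, if they hold, $(*)$ shows that $Z$ is a module with a finite coresolution by $\add X$, and so $Z$ has a standard filtration.
\end{proof}

\end{document}
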